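# Quantized Hubbard-Thouless pumps at arbitrarily large onsite repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onsite repulsion $U$ destroys the Thouless pump of the half-filled Rice-Mele chain. Simulations have shown that a nearest-neighbor repulsion restores it, but only up to about ten times the hopping. We prove that a static repulsion of longer range removes this ceiling, with no change in the drive. For any convex nonincreasing potential $V_r$ with $V_0=U$, the gap stays open and two fermions are pumped per cycle whenever $U-V_1$ is below a constant fixed by the cycle. This constant is independent of $U$, of the range and of the system size, and both dipolar and Coulomb tails are allowed. For fully dimerized cycles and a family of piecewise linear potentials we solve the model exactly. There the pump is gapped if and only if $U-V_1<2\Delta_0$, where $\Delta_0$ is the staggered potential at which the dimers are exchanged. Finally, we discuss how convex potentials arise in dipolar gases.

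## 1. Introduction

A gapped chain driven slowly around a closed cycle transports an integer charge [1]. Interactions preserve this integer as long as they keep the many-body gap open [2]. Deciding when they do so is the central difficulty in the theory of interacting pumps, and cold-atom experiments now probe the question directly [3].

The standard example is the spinful Rice-Mele chain [4] at half filling. For a fixed drive, a large Hubbard repulsion $U$ places a gapless Mott insulator on the cycle, and quantization is lost [5–7]. One can respond by raising the staggered potential to order $U/2$, which yields pumps around displaced singularities [6,8]. Large-$U$ pumps also exist at the lower filling of one fermion per unit cell [9].

Argüello-Luengo, Mark, Ferlaino, Lewenstein, Barbiero and Julià-Farré [10] found a remedy that keeps both the drive and the filling. Their simulations show that a nearest-neighbor repulsion $V\approx U/2$ revives the pump. The revival ends at $U_c\sim10J$, where $J$ is the mean hopping. Counterdiabatic driving has since been used to accelerate this pump at $U=8J$ [11]. On the rigorous side, the stability theorems for band insulators [12–15] concern weak interactions. To our knowledge, it has remained open whether a static repulsion can sustain this pump at arbitrarily large $U$.

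Here we show that it can, provided that the repulsion $V_r$ is a convex function of distance, with $V_0=U$. Our main results are the following.

(i) For fully dimerized cycles and a family of piecewise linear potentials, the exact condition for a gapped pump is $U-V_1<2\Delta_0$. For a triangular potential of odd range $R$, this gives $U_c=2R\Delta_0$.

(ii) For every gapped cycle, including that of Ref. [10], and every convex repulsion, the pump is gapped and quantized in the thermodynamic limit if $U-V_1\le\varepsilon_0$. The constant $\varepsilon_0$ depends only on the cycle, so $U$ itself is unrestricted.

Schüler *et al.* [16] argued variationally that nonlocal repulsion reduces the effective Hubbard interaction to $U$ minus an average of the nonlocal couplings. Our results make a version of that idea rigorous, in a regime where both terms are arbitrarily large.

Sections 2 and 3 introduce the model and the tools. Section 4 solves the dimerized cycles, and Section 5 treats general ones. Section 6 discusses dipolar gases, and Section 7 concludes.

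## 2. The Rice-Mele Fermi-Hubbard model with convex repulsion

We place $L$ spinful fermions on a ring of $L=2M$ sites threaded by a flux $\phi$. With $q_j=n_j-1$, the Hamiltonian is

$$
\begin{aligned}
H(\theta,\phi)={}&-\sum_{j,\sigma}J_j\big(e^{i\phi/L}c^\dagger_{j+1,\sigma}c_{j,\sigma}+\mathrm{H.c.}\big)+\Delta\sum_j(-1)^jq_j+W,\\
W={}&\frac12\sum_{i,j}V_{|i-j|}\,q_iq_j,\qquad V_0=U .
\end{aligned}\tag{1}
$$

Distances are measured on the ring. Up to a constant, $W=U\sum_jn_{j\uparrow}n_{j\downarrow}+\sum_{i<j}V_{|i-j|}n_in_j$.

The hopping $J_j$ equals $J_e\ge0$ on even bonds and $J_o\ge0$ on odd bonds. A *cycle* is a smooth $2\pi$-periodic path $(J_e,J_o,\Delta)(\theta)$ along which $(J_o-J_e,\Delta)$ winds once around the origin. Its smallest band gap is $2g$, where

$$
g=\min_\theta\sqrt{\Delta^2+(J_e-J_o)^2}>0 .
$$

The cycle of Ref. [10] has $J_{e,o}=J\mp0.9J\cos\theta$ and $\Delta=(J/2)\sin\theta$, so $g=J/2$.

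We call the repulsion *convex* if

$$
V_{r-1}-V_r\ \ge\ V_r-V_{r+1}\ \ge\ 0\qquad(r\ge1),
$$

and we write $\varepsilon=U-V_1$. Three examples are:

| Potential | $V_r$ | $\varepsilon$ |
|---|---|---|
| Triangular | $U(1-r/R)_+$ | $U/R$ |
| Dipolar tail | $U(1+r/\xi)^{-3}$ | at most $3U/\xi$ |
| Coulomb tail | $U(1+r/\xi)^{-1}$ | at most $U/\xi$ |

The triangular potential with $R=1$ is the Hubbard interaction. With $R=2$ it is the line $V=U/2$, near which Ref. [10] found the revival.

A small $\varepsilon$ does not mean a weak interaction. For nonnegative $V_r$, convexity gives $\sum_{r\ge0}V_r\ge U^2/(2\varepsilon)$, which grows as $\varepsilon$ decreases.

## 3. Analytical methods for interacting Thouless pumps

Suppose that the ground state is unique, with projector $P(\theta,\phi)$. In the adiabatic limit, the charge pumped per cycle is [1,2]

$$
\Delta Q(\phi)=i\int_0^{2\pi}d\theta\ \mathrm{Tr}\big(P[\partial_\theta P,\partial_\phi P]\big).\tag{2}
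$$

This is the integrated current after subtraction of the persistent current. The latter vanishes at $\phi=0$ by time reversal.

Up to sign, $\Delta Q$ is the $\phi$-derivative of the Berry phase of the cycle. The Hamiltonians at $\phi=0$ and $\phi=2\pi$ are related by the $\theta$-independent unitary $\exp(2\pi i\sum_j jn_j/L)$. Hence the average of $\Delta Q$ over $\phi\in[0,2\pi]$ is an integer. At $W=0$ it has modulus $2$, and we orient the cycle so that it equals $+2$.

Our starting point is Pólya's decomposition of a convex function into triangles [17]. For $0\le r\le M$,

$$
V_r=V_M+\sum_{R=1}^Mw_R\,(R-r)_+ ,
$$

where $w_R=V_{R-1}-2V_R+V_{R+1}$ for $R<M$, and $w_M=V_{M-1}-V_M$.

Two sites at distance $r$ lie together in exactly $(R-r)_+$ intervals of length $R$. Since $\sum_jq_j=0$, we obtain

$$
W=\frac12\sum_Iw_I\,Q_I^2,\qquad Q_I=\sum_{j\in I}q_j,\qquad w_R\ge0,\qquad\sum_Rw_R=\varepsilon .\tag{3}
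$$

Here $I$ runs over intervals of length at most $M$, and $w_I=w_{|I|}$. A hop changes $Q_I$ only when it crosses an end of $I$. The intervals ending at a given bond have total weight $2\varepsilon$, however large $U$ is.

Let $s_I=(-1)^i$, where $i$ is the first site of $I$. We will also use

$$
\sum_{|I|=R}s_IQ_I=\sum_j(-1)^jq_j\qquad(R\text{ odd}).\tag{4}
$$

## 4. Fully dimerized cycles

In a fully dimerized cycle [18], only the even bonds have nonzero hopping during one half of the period, and only the odd bonds during the other. Both hoppings vanish at the two switching points, where $\Delta=\pm\Delta_0$, and nowhere else.

In this section we assume that $w_R=0$ for all even $R$. This includes the triangular potentials of odd range $R\le M$. For odd $M$, it also includes any convex profile interpolated linearly between the distances $0,1,3,5,\dots$

**Theorem 1.** *Consider a fully dimerized cycle and a convex repulsion with $w_R=0$ for even $R$.*

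*(a) If $0<U-V_1<2\Delta_0$, the ground state is unique throughout the cycle. It is a product of ground states of Hubbard dimers with onsite repulsion $U-V_1$. The gap has a positive lower bound depending only on the cycle and on $U-V_1$, and $\Delta Q(\phi)=2$.*

*(b) If $U-V_1\ge2\Delta_0$, the ground state is exponentially degenerate at the switching points.*

**Proof of (b).** At a switching point, Eqs. (3) and (4) give

$$
H=\sum_Iw_I\Big(\tfrac12Q_I^2+\frac{\Delta}{\varepsilon}s_IQ_I\Big).
$$

If $\varepsilon\ge2\Delta_0$, every term is nonnegative because $Q_I$ is an integer. Every state with one fermion per site has zero energy.

**Proof of (a).** We first take a single odd length $R$, with $w_R=\varepsilon$.

*Reduction to dimers.* The charge of each active dimer $(j,j+1)$ is conserved, and the flux can be gauged away. Each interval of length $R$ cuts exactly one dimer. The two intervals that cut $(j,j+1)$ have charges

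$$
Q_-=q_j+\Lambda_-,\qquad Q_+=q_{j+1}+\Lambda_+ ,
$$

where $\Lambda_-$ and $\Lambda_+$ are the conserved charges of the $(R-1)/2$ dimers immediately to the left and to the right. Define

$$
p=\tfrac12(q_{j+1}-q_j),\quad x=\tfrac12(\Lambda_+-\Lambda_-),\quad u=p+x,\quad y=Q_++Q_- .
$$

Both $x$ and $y$ are conserved, and $x$ sums to zero over all dimers. The staggered energy of a dimer is $-2\beta p$, with $\beta=\pm\Delta$. Therefore, for any constant $\mu$,

$$
H=\sum_{\rm dimers}\Big[T+f(u)+\frac{\varepsilon}{4}y^2-\mu x\Big],\qquad f(u)=\varepsilon u^2-2\beta u ,\tag{5}
$$

where $T$ is the hopping within the dimer, of amplitude $t$. Once all dimer charges are fixed, the dimers are independent.

Each bracket splits into open chains in the coordinate $p$:

- Two-fermion singlets give three points, $p=0,\pm1$, with hopping $-\sqrt2t$.
- One or three fermions give two points, $p=\pm\frac12$, with hopping $-t$ after a choice of phases.
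- All other states give the single point $p=0$.

Let $\bar f$ be the linear interpolation of $f$ between integers. If $u$ is a half-integer, then $y$ is odd and $\bar f(u)=f(u)+\varepsilon/4$. Thus, in all cases,

$$
f(u)+\varepsilon y^2/4\ \ge\ \bar f(u).\tag{6}
$$

*Convexity of the dimer energy.* For real $x$, let $e(x)$ be the lowest eigenvalue of the three-point chain with potential $f(x+p)$. For $t>0$, the Hellmann-Feynman theorem gives $e'(x)=2\varepsilon\langle u\rangle_x-2\beta$. We claim that $\langle u\rangle_{x+1}>\langle u\rangle_x$.

Let $\chi$ and $\tilde\chi$ be the positive ground vectors on $\{x-1,x,x+1\}$ and $\{x,x+1,x+2\}$. The eigenvalue equations at the ends give

$$
\frac{\chi(x+1)}{\chi(x)}=\frac{\sqrt2t}{f(x+1)-e(x)},\qquad
\frac{\tilde\chi(x+1)}{\tilde\chi(x)}=\frac{f(x)-e(x+1)}{\sqrt2t}.
$$

Both $e(x)$ and $e(x+1)$ lie below the lowest eigenvalue $e_*$ of the shared $2\times2$ block. Since $(f(x)-e_*)(f(x+1)-e_*)=2t^2$, the second ratio exceeds the first. Hence $\tilde\chi/\chi$ increases along the four points, so $\tilde\chi^2-\chi^2$ changes sign once, from negative to positive. This proves the claim.

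Integrating $e'(x+1)>e'(x)$ shows that $e$ is strictly convex on the integers. By continuity it remains convex at $t=0$. Let $\bar e$ be its linear interpolation between integers, and set

$$
\mu=\tfrac12[e(1)-e(-1)],\qquad\kappa=e(1)-2e(0)+e(-1).
$$

Convexity then gives

$$
\bar e(x)-\mu x\ \ge\ e(0)+\kappa|x|/2 .\tag{7}
$$

*Comparison of the sectors.* Each of the three types of chain, taken with potential $\bar f$, has lowest eigenvalue at least $\bar e(x)$.

To see this, suppose first that its points $u$ are integers. For three points there is equality. For one or two points, use the positive ground vector as a trial state in the three-point chain centered at $x$, or in those centered at $x\pm\frac12$, respectively. The inequality is then strict if $t>0$. If instead the points are half-integers, the matrix is the average of the matrices of the same type at $x\pm\frac12$. The claim follows from the concavity of the lowest eigenvalue and the convexity of $\bar e$.

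By Eqs. (6) and (7), every level of a bracket in Eq. (5) is at least $e(0)$. Every level other than the lowest singlet at $x=0$ is at least $e(0)+\gamma$. Here $\gamma$ is the minimum of $\kappa/4$ and the excitation energies above $e(0)$ of the three chains at $x=0$.

The function $\gamma$ is continuous in $(t,\beta)$, and we have shown that it is positive for $t>0$. At $t=0$ and $|\beta|=\Delta_0>\varepsilon/2$, direct evaluation gives

$$
e(0)=\varepsilon-2\Delta_0<0,\qquad\kappa=\min(2\Delta_0-\varepsilon,\,2\varepsilon)>0,
$$

and the other levels at $x=0$ are at least $e(0)/2$. So $\gamma$ has a positive minimum on the cycle.

If every dimer is in its lowest singlet, all dimers are neutral and $x=y=0$. This state $\Psi$ has energy $Me(0)$ and does not depend on $R$. Writing $H_R$ for the present Hamiltonian, we have proved

$$
H_R\ \ge\ Me(0)+\gamma\,(1-|\Psi\rangle\langle\Psi|).
$$

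A general potential in the theorem gives $H=\sum_R(w_R/\varepsilon)H_R$. It therefore has the same ground state and obeys the same bound.

Finally, each half cycle moves both fermions of every active dimer from one of its sites to the other. Exactly two fermions cross each bond per cycle. ∎

For the triangular potential of odd range, the critical repulsion is thus

$$
U_c=2R\Delta_0 .\tag{8}
$$

## 5. General cycles at arbitrarily large $U$

When both hoppings are present, the dimer charges are no longer conserved. The pump is nevertheless stable for small $U-V_1$, now for every convex potential.

**Theorem 2.** *For every cycle there are positive constants $\varepsilon_0$, $L_0$ and $K$ with the following property. Take any convex repulsion with $U-V_1\le\varepsilon_0$, and any even $L\ge L_0$.*

*(a) For all $\theta$ and $\phi\in[0,2\pi]$, the ground state at half filling is unique, with gap at least $g$.*

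*(b) The flux average of $\Delta Q$ is exactly $2$, and $|\Delta Q(\phi)-2|\le K/L$ for every $\phi$.*

*Both statements persist if $U$ and $V_1$ are then shifted independently by at most $\varepsilon_0$.*

The gap refers to all spin sectors. In particular, for any $U$, the drive of Ref. [10] gives a quantized pump with the finite-range potential $V_r=U(1-r/R)_+$ once $R\ge U/\varepsilon_0$.

We construct the ground state in exponential form, following the Kirkwood-Thomas method [19–22]. The splitting of an interval charge into a bulk part and boundary terms is in the spirit of Ref. [23]. The additional step is to keep the large part of $W$ in the energy denominators, and to control it through the integrality of charge.

We set $g=1$. The letter $K$ denotes constants that depend only on the cycle and may change from line to line. Let $\eta\in(0,1)$ be a small number, chosen at the end, and assume $\varepsilon\le\eta^4$.

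We fix $\theta$ and study $H=H(\theta,0)+\Phi$. Here $\Phi$ is any sum of number-conserving monomials of degree at most four on adjacent sites, invariant under translation by one cell. Its coefficients may be complex and have modulus at most $\eta^4$. This term will account for the flux and for the shifts of $U$ and $V_1$. Additive constants are dropped.

### 5.1 Particles and holes

The free bands are $\pm\omega(k)$, with

$$
\omega(k)=\sqrt{\omega_0^2+2J_eJ_o\cos k}\ \ge1,\qquad\omega_0^2=\Delta^2+J_e^2+J_o^2 .
$$

Let $b(k)$ be the off-diagonal entry of the Bloch Hamiltonian. Up to an exchange of sublattices, its eigenvectors are proportional to $(\omega+|\Delta|,\,b^*)$ and $(-b,\,\omega+|\Delta|)$. After normalization they are periodic and analytic in a strip, uniformly on the cycle. The Wannier functions therefore decay exponentially, uniformly in $\theta$ and $L$.

Let $\Omega$ be the filled lower band. Let $d_x^\dagger$ create a particle in an upper Wannier orbital, with charge $+1$, or a hole in a lower one, with charge $-1$. There are four modes $x$ per cell, and we assign them to its even site. The free Hamiltonian becomes

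$$
H_0=\omega_0\mathcal N-\sum_{x,y}h_{xy}d_x^\dagger d_y,\qquad\mathcal N=\sum_xd_x^\dagger d_x ,
$$

where $h$ has symbol $\omega_0-\omega(k)$.

The power series of $1-\sqrt{1-z}$ has positive coefficients. Expanding the symbol in $\cos k$ thus bounds the sum of the moduli of its Fourier coefficients by $\omega_0-\sqrt{\omega_0^2-2J_eJ_o}$. Together with exponential decay, this gives a constant $\ell\ge1$, depending only on the cycle, such that

$$
\sum_x|h_{xy}|\le\omega_0-1,\qquad\sum_x|h_{xy}|\,|x-y|\le\ell .\tag{9}
$$

A *cluster* is a nonempty set $X$ of modes with zero total charge. The even monomials $d_X^\dagger=\prod_{x\in X}d_x^\dagger$ commute with each other. The vectors $|X\rangle=d_X^\dagger\Omega$, together with $\Omega$, form a basis at half filling.

For a neutral integer charge distribution, let $\tau$ be the least total distance in a pairing of its positive and negative unit charges. This quantity is subadditive. We define the weight

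$$
\rho(X)=\ell|X|+\tau(X)\ \ge\ 2\ell .
$$

Below, $m_\alpha$ denotes a nonconstant, normal-ordered, charge-conserving monomial in $d$ and $d^\dagger$. Its weight is $\rho_\alpha=\ell\deg m_\alpha+\tau_\alpha$, where $\tau_\alpha$ is $\tau$ evaluated on the change of charge it produces. We write $\alpha\ni x$ if it involves the mode $x$.

### 5.2 Splitting the interaction

Let $\bar q_j$ be the quasiparticle charge assigned to site $j$, and let $\bar Q_I=\sum_{j\in I}\bar q_j$. Denote the Wannier functions by $\chi_x$ and their electron annihilation operators by $\tilde c_x$. With expectations and normal ordering taken in $\Omega$,

$$
q_j-\langle q_j\rangle-\bar q_j=\sum_{x,y}\big[\chi_x^*(j)\chi_y(j)-\delta_{xy}\,\delta_{j,\mathrm{site}(x)}\big]:\!\tilde c_x^\dagger\tilde c_y\!:
$$

By orthonormality, each bracket sums to zero over $j$. Take its discrete antiderivative that vanishes at the point of the ring opposite to $x$. As a tail sum, this antiderivative decays exponentially in $|j-x|+|x-y|$. Summing over an interval gives

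$$
Q_I-\langle Q_I\rangle=\bar Q_I+A_I,\qquad A_I=\sum_\alpha a_{I\alpha}m_\alpha ,
$$

where $A_I$ is quadratic and exponentially localized at the two ends of $I$. Since the intervals ending at a bond have total weight $2\varepsilon$,

$$
\sum_\alpha\rho_\alpha|a_{I\alpha}|\le K,\qquad\sum_Iw_I\sum_{\alpha\ni x}\rho_\alpha|a_{I\alpha}|\le K\varepsilon .\tag{10}
$$

We have $\langle q_j\rangle=\zeta(-1)^j$ with $|\zeta|\le1$. So $\langle Q_I\rangle$ equals $\zeta s_I$ for odd $|I|$ and vanishes for even $|I|$. By Eq. (4), the term $\sum_Iw_I\langle Q_I\rangle Q_I$ is a staggered potential of strength at most $\varepsilon$. We absorb it into $\Phi$. In the Wannier basis,

$$
\Phi=\sum_\alpha\varphi_\alpha m_\alpha,\qquad\sum_{\alpha\ni x}\rho_\alpha|\varphi_\alpha|\le K\eta^4 .\tag{11}
$$

The Hamiltonian now reads

$$
H=H_*+\frac12\sum_Iw_I\big(\bar Q_IA_I+A_I\bar Q_I+A_I^2\big)+\Phi,\tag{12}
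$$

where

$$
H_*=H_0+D,\qquad D=\frac12\sum_Iw_I\bar Q_I^2 .
$$

The operator $D$ contains the large part of the repulsion. It is nonnegative, diagonal in the basis $|X\rangle$, and annihilates $\Omega$. The eigenvalues $\bar Q_I(X)$ are integers, so

$$
\sum_Iw_I|\bar Q_I(X)|\le2D(X).\tag{13}
$$

### 5.3 Norms

Put $E(X)=|X|+D(X)\ge2$. We consider amplitudes $z=(z_X)$ for which $C=\sum_Xz_Xd_X^\dagger$ is invariant under cell translations, and we identify $z$ with $C\Omega$. Define

$$
\|z\|=\frac1M\sum_X\rho(X)|z_X|,\qquad\|z\|_E=\frac1M\sum_X\rho(X)E(X)|z_X| .
$$

For every mode $x$ and every interval $I$,

$$
\sum_{Y\ni x}|Y|\,|z_Y|\le\|z\|_E,\qquad\sum_Y|\bar Q_I(Y)|\,|z_Y|\le\|z\|_E .\tag{14}
$$

Both bounds follow by averaging over the $M$ translates of $x$ or $I$. For the second, at most $2r$ intervals of a given length separate two sites at distance $r$. Hence the sum of $|\bar Q_I(Y)|$ over the translates is at most $2\tau(Y)$.

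A hop over a distance $r$ changes $\rho$ by at most $r$. By Eq. (9), the hopping term of $H_0$ sends $|X\rangle$ to a vector whose $\rho$-weighted $\ell^1$ norm is at most

$$
|X|\,[(\omega_0-1)\rho(X)+\ell]\ \le\ (\omega_0-\tfrac12)|X|\rho(X).
$$

The rest of $H_*$ multiplies $|X\rangle$ by $\omega_0|X|+D(X)$. The triangle inequality gives

$$
\|H_*z\|\ge\tfrac12\|z\|_E .\tag{15}
$$

In particular, $H_*$ is invertible on this space of amplitudes.

### 5.4 The commutator estimate

A widely separated particle and hole can create further pairs anywhere between them. The total amplitude of these processes can be comparable to $D(X)$. To make it small, we use the similarity transformation

$$
H'=SHS^{-1},\qquad S=\eta^{\mathcal N/2}.
$$

It leaves $H_*$ and $\bar Q_I$ unchanged. It multiplies a monomial $d^\dagger d^\dagger$ by $\eta$, any quadratic monomial by at most $\eta^{-1}$, and any quartic one by at most $\eta^{-2}$.

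Write $O[Y_1,\dots,Y_n]=[\cdots[O,d_{Y_1}^\dagger],\dots,d_{Y_n}^\dagger]$, which is symmetric in the clusters. Define

$$
F(Y_1)=(H'-H_*)[Y_1]\,\Omega,\qquad F(Y_1,\dots,Y_n)=H'[Y_1,\dots,Y_n]\,\Omega\quad(n\ge2).
$$

The term $H_0$ never contributes, and $D$ contributes only for $n=2$. Each commutator removes an annihilation operator, so $F$ vanishes for $n>4$.

Expand $F$ by the Leibniz rule, so that each cluster is *attached* to one factor of Eq. (12).

- Attaching $Y$ to $\bar Q_I$ gives $\bar Q_I(Y)d_Y^\dagger$. No second cluster can attach to that factor.
- Attaching $Y$ to $m_\alpha$ gives zero unless $Y$ contains a mode annihilated by $m_\alpha$. Any such nested commutator is a sum of at most $16$ signed products of fermion operators.

Let $\Gamma(Y_1,\dots,Y_n)$ be the sum of the $\ell^1$ norms of the terms in this expansion, each multiplied by the weights $\rho_\alpha$ of the monomials it contains. This function is symmetric and bounds the $\ell^1$ norm of $F$.

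**Lemma.** *Let $1\le n\le4$ and $\|z^{(i)}\|_E\le\eta^2$. For every cluster $X$,*

$$
\sum_{Y_2,\dots,Y_n}\Gamma(X,Y_2,\dots,Y_n)\prod_{i=2}^n|z^{(i)}_{Y_i}|\ \le\ K\eta\,E(X).\tag{16}
$$

**Proof.** By Eq. (14), the sum over each attached $Y_i$ gives a factor of at most $K\eta^2$. For a cluster attached to a monomial, this remains true with an extra factor $|Y_i|$.

Let $\nu_I(X)$ be the sum of $\rho_\alpha|a_{I\alpha}|$ over the monomials that annihilate a mode of $X$. Equation (10) gives

$$
\nu_I(X)\le K,\qquad\sum_Iw_I\nu_I(X)\le K\eta^4|X| .
$$

There are four kinds of terms.

1. *Terms from $D$.* The two clusters attach to the two factors $\bar Q_I$. By Eqs. (13) and (14), these terms contribute at most $2\eta^2D(X)$.

2. *Terms from $\bar Q_IA_I$ or $A_I\bar Q_I$ whose monomial annihilates no mode of $X$.* Then $X$ attaches to $\bar Q_I$. If no cluster attaches to the monomial, the term vanishes unless the monomial is $d^\dagger d^\dagger$, which carries a factor $\eta$. If some cluster attaches to it, we get a factor of at most $K\eta^{-1}\eta^2$. The total is at most $K\eta\sum_Iw_I|\bar Q_I(X)|\le K\eta D(X)$.

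3. *The remaining terms from $\bar Q_IA_I$ or $A_I\bar Q_I$.* If a cluster attaches to $\bar Q_I$, this factor gives $\bar Q_I(X)$ or $\bar Q_I(Y_i)$. Otherwise it gives an eigenvalue of modulus at most $|\bar Q_I(X)|+2+\sum_i|Y_i|$. After summing over the $Y_i$, the contribution is at most
$$
K\eta^{-1}\sum_Iw_I\nu_I(X)\big(1+|\bar Q_I(X)|\big).
$$
Using $1+|Q|\le\eta^2Q^2+2\eta^{-2}$, we bound this by $K\eta D(X)+K\eta|X|$.

4. *Terms from $A_I^2$ or $\Phi$.* Here $X$ attaches to a monomial. Equations (10) and (11) bound the contribution by $K\eta^{-2}\eta^4|X|$.

Adding the four bounds proves Eq. (16). ∎

### 5.5 Ground state and gap

The vector $e^C\Omega$ is an eigenvector of $H'$ precisely when $e^{-C}H'e^C\Omega$ is proportional to $\Omega$. Let $\Pi$ remove the component along $\Omega$. The condition is then

$$
z=-H_*^{-1}\Big[\Pi H'\Omega+\sum_{n=1}^4\frac1{n!}F_n(z,\dots,z)\Big],\tag{17}
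$$

where

$$
F_n(z^{(1)},\dots,z^{(n)})=\sum_{Y_1,\dots,Y_n}\Pi F(Y_1,\dots,Y_n)\prod_iz^{(i)}_{Y_i}.
$$

Any basis vector $|Z\rangle$ produced by a term of $F$ satisfies

$$
\rho(Z)\le\sum_i\rho(Y_i)+\sum_\alpha\rho_\alpha\le\Big(\sum_i\rho(Y_i)\Big)\prod_\alpha\rho_\alpha .
$$

The first inequality is subadditivity. The second holds because all weights are at least $2$. For each $i$, apply the lemma with $X=Y_i$. By symmetry and homogeneity,

$$
\|F_n(z^{(1)},\dots,z^{(n)})\|\le K\eta^3\prod_{i=1}^n\frac{\|z^{(i)}\|_E}{\eta^2}.\tag{18}
$$

Also, $H'\Omega=SH\Omega$, and $S$ does not increase any coefficient. Equations (10)–(12) and $\sum_Iw_I=2M\varepsilon$ therefore give $\|\Pi H'\Omega\|\le K\eta^4$.

By Eqs. (15) and (18), the right side of Eq. (17) maps the ball $\|z\|_E\le\eta^2$ into the ball of radius $K\eta^3$, with Lipschitz constant $K\eta$. For small $\eta$ it is a contraction, and so it has a fixed point. Call the corresponding eigenvalue $E_0$.

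Consider now the matrix $\mathcal M=e^{-C}H'e^C-E_0$. Its column for $\Omega$ vanishes. Its other columns are

$$
\mathcal M|X\rangle=[\mathcal M,d_X^\dagger]\Omega=H_*|X\rangle+\sum_{n=0}^3\frac1{n!}\sum_{Y_1,\dots,Y_n}F(X,Y_1,\dots,Y_n)\prod_iz_{Y_i}.
$$

Equations (9) and (16) give

$$
\big\|\mathcal M|X\rangle-(\omega_0|X|+D(X))|X\rangle\big\|_{\ell^1}\le(\omega_0-1)|X|+K\eta E(X).\tag{19}
$$

The spectrum of $\mathcal M$ consists of $0$ and the spectrum of its block indexed by clusters. By Gershgorin's theorem, every eigenvalue of that block has real part at least

$$
(1-K\eta)\min_XE(X)\ \ge\ 2(1-K\eta).
$$

We now fix $\eta$ small enough that the contraction holds and $K\eta\le\frac12$. This choice depends only on the cycle. For Hermitian $\Phi$, it follows that $E_0$ is the lowest eigenvalue, that it is simple, and that the gap is at least $1=g$.

The flux changes the hopping coefficients by $O(1/L)$. It can thus be included in $\Phi$ for $L\ge L_0$. The same holds for the shifts of $U$ and $V_1$ if we take $\varepsilon_0=\eta^4/K$. This proves part (a).

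### 5.6 Quantization of the pumped charge

Multiply the whole interaction by $\lambda\in[0,1]$. Part (a) holds for every $\lambda$, so the flux average of $\Delta Q$ is continuous in $\lambda$. Since it is an integer, it equals its free value $2$.

It remains to bound the dependence on $\phi$. Put $a=\phi/L$, and keep the Wannier basis of a given $\theta$ fixed. Let $(J_e,J_o,\Delta,a)$ vary in a complex polydisc centered at their values for $(\theta,\phi=0)$. For a radius independent of $L$ and of the potential, this variation can be included in $\Phi$. The fixed point $z$ is a uniform limit of analytic iterates, so it is analytic on the polydisc. It obeys $\sum_X|z_X|\le M$.

Let $\langle v|$ be the left null vector of $\mathcal M$ with $\langle v|\Omega\rangle=1$. It is analytic because the cluster block is invertible. Equation (19) and $\langle v|\mathcal M|X\rangle=0$ show that each $|v_X|$ is strictly smaller than the largest modulus of a component of $v$. The maximum is therefore attained at $\Omega$, and $|v_X|\le1$.

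The right and left eigenvectors of $H$ are $|\psi\rangle=S^{-1}e^C\Omega$ and $\langle\tilde\psi|=\langle v|e^{-C}S$. They satisfy $\langle\tilde\psi|\psi\rangle=1$, and $P=|\psi\rangle\langle\tilde\psi|$ for real parameters. Their Berry connection is

$$
\mathcal A_\mu=\langle\tilde\psi|\partial_\mu\psi\rangle=\sum_Xv_X\,\partial_\mu z_X .
$$

By Cauchy's estimate, $\mathcal A_\mu$ and its first two derivatives are bounded by $KL$ on a smaller polydisc. Moreover,

$$
\mathrm{Tr}\big(P[\partial_\mu P,\partial_\nu P]\big)=\partial_\mu\mathcal A_\nu-\partial_\nu\mathcal A_\mu .
$$

Since $\partial_\phi=L^{-1}\partial_a$, differentiating Eq. (2) gives $|\partial_\phi\Delta Q|\le KL/L^2$, after enlarging $L_0$ if necessary. A function on $[0,2\pi]$ with this derivative bound and average $2$ differs from $2$ by at most $K/L$. This proves part (b). ∎

## 6. Prospects with dipolar gases

Convex potentials arise in quasi-one-dimensional dipolar gases. Take dipoles oriented perpendicular to the chain, in the ground state of a transverse harmonic trap of oscillator length $l_\perp$. Apart from a contact term, their interaction at separation $x$ is proportional to $v(|x|/l_\perp)$ [24], where

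$$
v(u)=\sqrt{\tfrac\pi2}\,(1+u^2)\,e^{u^2/2}\,\mathrm{erfc}\big(u/\sqrt2\big)-u=\int_0^\infty s^2e^{-s^2/2-us}\,ds .
$$

The integral shows that $v$ is decreasing and convex, with $v(0)=\sqrt{\pi/2}$ and $v'(0)=-2$.

Model the lattice orbitals as narrow along the chain, with spacing $a_0$, and let $U_s\ge0$ be the net contact energy. Adding $U_s$ to $V_0$ preserves convexity, and

$$
U-V_1\ \le\ U_s+\sqrt{8/\pi}\;U\,a_0/l_\perp .
$$

Within this model, the regime of Theorem 2 is approached by tuning $U_s$ toward zero and making the orbitals wide compared with their spacing. Wider orbitals also lower the absolute dipolar energy and the transverse level spacing. The feasibility of this regime for a particular species would need a separate analysis.

## 7. Conclusions and outlook

We have proved that a static nonlocal repulsion sustains the half-filled Hubbard-Thouless pump at arbitrarily large $U$, with a fixed drive and unbroken spin symmetry. The gap remains at least half the smallest band gap, and the pumped charge is exactly $2$ in the thermodynamic limit. The ceiling $U_c\sim10J$ of Ref. [10] is therefore a consequence of the nearest-neighbor range.

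For triangular potentials, the interval of $U$ covered by Theorem 2 grows linearly with the range. Equation (8) shows that this linear law cannot be improved in a statement valid for all cycles.

We have not evaluated $\varepsilon_0$ for general cycles, and our estimates would give a small value. In particular, they do not reach the nearest-neighbor point $U=8J$, $V=4J$, where the evidence remains numerical. The exact threshold $2\Delta_0$ of the dimerized cycles suggests that the true condition on $U-V_1$ is set by the energy scale of the drive. Proving a matching breakdown for all cycles, and bounding finite-time errors uniformly in $U$, are natural next steps.
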